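\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title{Sharp Rigidity for Order Types of Grids and Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Extending a planar theorem of \citet{BP}, we show that in every dimension $d\ge2$, a map on the grid $\{-n,\dots,n\}^d$ that preserves the orientation of all nondegenerate simplices is projective up to an error of order $n^{1-d}$. This order is exact. We also treat sets without arithmetic structure: the order type of any $N$ evenly spread points in a cube determines all but a small fraction of them to within $O(1/N)$, up to a projective transformation.
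\end{abstract}

\section{Introduction}

The order type of a finite set of points in $\R^d$, also known as its chirotope, records the orientation of each simplex spanned by $d+1$ of the points \citep{GP83}. To be specific, write $\hat x=(x,1)\in\R^{d+1}$ and $[x_0,\dots,x_d]=\det(\hat x_0,\dots,\hat x_d)$. Given a finite set $P\subset\R^d$, a map $\phi:P\to\R^d$ is \emph{orientation preserving} if
\begin{equation}\label{op}
[x_0,\dots,x_d]>0\ \Rightarrow\ [\phi(x_0),\dots,\phi(x_d)]>0,\qquad \forall x_0,\dots,x_d\in P.
\end{equation}
Nothing is required of degenerate simplices, so $\phi$ is free to destroy every incidence in $P$.

We are concerned with \emph{rigidity}: how accurately do the signs in \eqref{op} determine the points? They can do so only up to a projective transformation. An invertible matrix $M$ of size $d+1$ defines such a transformation $\mu$ through $M\hat y=\lambda(y)\widehat{\mu(y)}$. We call $\mu$ \emph{admissible} on a set if $M$ can be chosen with $\det M>0$ and with $\lambda>0$ on that set. If $\mu$ is admissible on $\phi(P)$, then $\mu\circ\phi$ satisfies \eqref{op} whenever $\phi$ does. The problem is therefore to find how small $\|\mu(\phi(x))-x\|$ can be made.

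For general $P$ there is no rigidity, and the set of realizations of an order type can be arbitrarily complicated \citep{Mnev}. Things are different when $P$ fills a region. The basic example is the grid
\[
G_n=\{-n,\dots,n\}^d .
\]
In the plane, \citet{NV94,NV98} showed, in the course of their work on Ramsey properties of point sets, that an orientation preserving map on a large grid is nearly affine on some subgrid. \citet{BPV} made this effective. \citet{BP} then proved that for $d=2$ there is a projective $\mu$ with $\|\mu(\phi(z))-z\|=O(1/n)$ on all of $G_n$. Two related results are a rigidity theorem for limits of planar order types \citep{GHJSV}, and a theorem of \citet{GoaocPadrol}, valid in every dimension, by which any configuration can be made nearly rigid by adding specially constructed points. This leaves open the rigidity of the grid in dimension $d\ge3$, where we know of no rate.

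Our first contribution is a bound that holds for every dense set. If $P$ is $\eps$-dense in a cube, then its order type determines it to within $O(\eps)$. For $G_n$ this is an error of $O(1)$.

Our second contribution is a much smaller bound for most of the points. If $P$ consists of $N$ evenly spread points in a fixed cube, so that $\eps$ is of order $N^{-1/d}$, then all but an arbitrarily small fraction of them are determined to within $O(1/N)$. No assumption of genericity or of arithmetic structure is made.

Our third contribution is the solution of the problem for the grid. In every dimension $d\ge2$, all the points of $G_n$ are determined to within $O(n^{1-d})$, and this cannot be improved. The case $d=2$ is the theorem of B\'ar\'any and P\'or, which we do not use.

The statements and the short proofs are in Section~\ref{sec:theory}. The longer proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} lists what remains open.

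\section{Theory}\label{sec:theory}

The dimension $d\ge2$ is fixed, and $Q=[-1,1]^d$. Unless we say otherwise, the positive constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $d$. The Euclidean norm is $\|\cdot\|$, the standard basis is $e_1,\dots,e_d$, and $B(x,r)$ is a closed ball.

\subsection{Dense sets}

We say that $P$ is $\eps$-dense in a set if each point of that set is within distance $\eps$ of $P$.

\begin{thm}\label{thm:dense}
Let $P\subset Q$ be finite and $\eps$-dense in $Q$, and let $\phi:P\to\R^d$ be orientation preserving. There is a projective transformation $\mu$, admissible on $\phi(P)$, such that $\|\mu(\phi(x))-x\|\le C\eps$ for all $x\in P$.
\end{thm}

The proof is in Section~\ref{sec:proof-dense}. It rests on the fact that, in logarithmic barycentric coordinates, $\phi$ preserves the order of each coordinate and of each difference of two coordinates. The next lemma shows that such a map is nearly a homothety. It is a quantitative form of the uniqueness of additive representations \citep{KLST}. Its proof follows the method of \citet{AC} for maps that preserve distance comparisons: a packing argument controls the modulus of continuity (Lemma~3 there), and this turns the comparisons into an approximate functional equation.

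\begin{lem}\label{lem:pexider}
Let $\eps\le10^{-3}$, and let $\Lambda\subset\R^d$ be finite and $\eps$-dense in $[-10,10]^d$. Consider $f:\Lambda\to\R^d$, with the conventions $\xi_0=0$ and $f_0=0$. Suppose that for all distinct $i,j\in\{0,\dots,d\}$ and all $\xi,\zeta\in\Lambda$,
\begin{equation}\label{web}
\xi_i-\xi_j<\zeta_i-\zeta_j\ \Rightarrow\ f_i(\xi)-f_j(\xi)<f_i(\zeta)-f_j(\zeta).
\end{equation}
Then there are $\alpha>0$ and $b\in\R^d$ such that $f(\xi)=\alpha\xi+b+O(\alpha\eps)$ for all $\xi\in\Lambda\cap[-1,1]^d$.
\end{lem}

\begin{proof}
For $\xi\in[-10,10]^d$, let $F(\xi)$ be the value of $f$ at a point of $\Lambda$ nearest to $\xi$. For distinct $i,j\ge1$, \eqref{web} gives
\begin{align}
F_i(\xi)&<F_i(\zeta) &&\text{if } \zeta_i-\xi_i>2\eps,\label{mon1}\\
F_i(\zeta)-F_i(\xi)&<F_j(\zeta)-F_j(\xi) &&\text{if } \zeta_j-\xi_j>\zeta_i-\xi_i+4\eps.\label{mon2}
\end{align}
Set $g_i(s)=F_i(se_i)$. By \eqref{mon1},
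\begin{equation}\label{squeeze}
g_i(\xi_i-3\eps)<F_i(\xi)<g_i(\xi_i+3\eps).
\end{equation}
Apply \eqref{mon2} with $\xi_i=s-3\eps$, $\zeta_i=s+a+3\eps$, $\xi_j=t+3\eps$ and $\zeta_j=t+a+14\eps$. With \eqref{squeeze}, this gives $g_i(s+a)-g_i(s)<g_j(t+a+17\eps)-g_j(t)$ for $i\ne j$. Using this twice when $i=j$, and using \eqref{mon1} when $i\ne j$, we obtain
\begin{equation}\label{incr}
g_i(s+a)-g_i(s)<g_j(t+a+34\eps)-g_j(t),\qquad \forall i,j\ge1,\ \forall s,t,a\in[-4,4].
\end{equation}

Let $g=g_1$ and $\alpha=g(1)-g(0)>0$. Suppose $|a|\le34\eps$. By \eqref{incr} and \eqref{mon1}, the increment $g_i(s+a)-g_i(s)$ is less than $g(t+71\eps)-g(t)$ for every $t\in[0,1]$. Sum this over $k=\lfloor1/(100\eps)\rfloor$ consecutive intervals of length $71\eps$, starting at $0$. The increment is then less than $(g(71k\eps)-g(0))/k<\alpha/k$. Exchanging $s$ and $s+a$, we conclude that
\begin{equation}\label{modulus}
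|g_i(s+a)-g_i(s)|\le200\,\alpha\eps,\qquad \forall s\in[-3,3],\ |a|\le34\eps .
\end{equation}
Now \eqref{incr}, used in both directions, and \eqref{modulus} give
\begin{equation}\label{cauchy}
g_i(s+a)-g_i(s)=g(a)-g(0)+O(\alpha\eps),\qquad\forall s,a\in[-1,1].
\end{equation}

We finish with the doubling argument of \citet{Hyers}. The function $E(s)=g(s)-g(0)-\alpha s$ is bounded and vanishes at $0$ and $1$. By \eqref{cauchy}, $E(s+a)=E(s)+E(a)+O(\alpha\eps)$ for $s,a\in[-1,1]$. For $s\in[0,1]$, let $s'=2s$ if $2s\le1$, and $s'=2s-1$ otherwise. Then $2E(s)=E(s')+O(\alpha\eps)$, so that $\sup_{[0,1]}|E|=O(\alpha\eps)$. The same bound holds on $[-1,0]$, since $E(-s)=-E(s)+O(\alpha\eps)$. By \eqref{cauchy}, $g_i(a)=g_i(0)+\alpha a+O(\alpha\eps)$ on $[-1,1]$. In view of \eqref{squeeze} and \eqref{modulus}, the lemma holds with $b_i=g_i(0)$.
\end{proof}

\subsection{Rates for nets}

Cut $Q$ into $N$ congruent cubes of side $h=2N^{-1/d}$, called cells, assigning common faces in any way. A \emph{net} of size $N$ is a set with exactly one point in each cell. A net is $h\sqrt d$-dense in $Q$, so Theorem~\ref{thm:dense} gives an error of order $N^{-1/d}$. For most points the error is far smaller.

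\begin{thm}\label{thm:net}
For every $\eta\in(0,1/2]$ there is $C_\eta$, depending only on $(d,\eta)$, with the following property. If $P$ is a net of size $N$ and $\phi:P\to\R^d$ is orientation preserving, then there is a projective transformation $\mu$, admissible on $\phi(P)$, such that
\[
\|\mu(\phi(x))-x\|\le C_\eta/N
\]
for all but at most $\eta N$ points $x\in P$, and $\|\mu(\phi(x))-x\|\le C_\eta N^{-1/d}$ for all $x\in P$.
\end{thm}

We prove this by a blow-up argument, as in regularity theory. A \emph{projective field} is a vector field of the form $v(x)=b+Ax+(p\cdot x)x$, where $b,p\in\R^d$ and $A$ is a matrix. For small $t$, the projective transformation
\begin{equation}\label{flow}
\psi_t(y)=\frac{y-t(b+Ay)}{1+t\,p\cdot y}
\end{equation}
is admissible on $2Q$, and satisfies $\psi_t(y)=y-tv(y)+O_v(t^2)$ there. The main step, proved in Section~\ref{sec:proof-blowup}, is that a displacement much larger than $1/N$ must resemble a projective field.

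\begin{prp}\label{prp:blowup}
For $k\ge1$, let $P_k$ be a net of size $N_k$, and let $\phi_k=\id+u_k$ be orientation preserving on $P_k$, with $\max\|u_k\|\to0$. Suppose that $\|u_k\|\le t_k$ on at least half of $P_k$, where $t_k\to0$ and $N_kt_k\to\infty$. Then there is a projective field $v$ such that, along a subsequence,
\[
\frac1{N_k}\,\#\big\{x\in P_k:\|u_k(x)/t_k-v(x)\|\ge\tau\big\}\to0,\qquad\forall\tau>0 .
\]
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
For a map $\phi$ on a net of size $N$, let $q(\phi)$ be the least $t$ such that $\|\phi(x)-x\|\le t$ for at least $(1-\eta)N$ points. We claim that there is $K\ge1$, depending only on $(d,\eta)$, such that the following holds. If $\phi$ is orientation preserving, $\max\|\phi-\id\|\le1/K$ and $q(\phi)\ge K/N$, then there is a projective $\psi$, admissible on $2Q$, with
\[
\max_{2Q}\|\psi-\id\|\le Kq(\phi)\qquad\text{and}\qquad q(\psi\circ\phi)\le q(\phi)/2 .
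\]
Indeed, suppose that $\phi_k=\id+u_k$ is a counterexample for $K=k$. Proposition~\ref{prp:blowup} applies with $t_k=q(\phi_k)$ and gives a field $v$. The transformation $\psi_{t_k}$ in \eqref{flow} moves the points of $2Q$ by $O_v(t_k)$, and
\[
\psi_{t_k}(\phi_k(x))-x=u_k(x)-t_kv(x)+o(t_k),
\]
uniformly in $x\in P_k$. Hence $q(\psi_{t_k}\circ\phi_k)=o(t_k)$ along the subsequence, a contradiction.

By Theorem~\ref{thm:dense}, we may assume that $\max\|\phi-\id\|\le Ch$. Apply the claim repeatedly until $q<K/N$. Since $q$ is at least halved each time, the points are moved by at most $2KCh$ in total. Thus the condition $\max\|\phi-\id\|\le1/K$ persists if $N$ is large in terms of $(d,\eta)$, and the theorem follows for such $N$. For the remaining values of $N$, take for $\mu$ a homothety that maps $\phi(P)$ into $Q$.
\end{proof}

\subsection{The integer grid}

With $N=(2n+1)^d$, the set $hG_n$ is a net. For this net there are no exceptional points, not even at the corners of the cube.

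\begin{thm}\label{thm:grid}
For every $n\ge1$ and every orientation preserving $\phi:G_n\to\R^d$, there is a projective transformation $\mu$, admissible on $\phi(G_n)$, such that
\[
\max_{z\in G_n}\|\mu(\phi(z))-z\|\le Cn^{1-d}.
\]
\end{thm}

See Section~\ref{sec:proof-grid} for the proof. The next example shows that the rates in Theorems~\ref{thm:net} and~\ref{thm:grid} are both optimal.

\begin{prp}\label{prp:lower}
For all large $n$ there is an orientation preserving $\phi:G_n\to\R^d$ such that, for every projective $\mu$ defined on $\phi(G_n)$, at least one fifth of the points $z\in G_n$ satisfy $\|\mu(\phi(z))-z\|\ge cn^{1-d}$.
\end{prp}

\begin{proof}
Let $\phi(z)=z+\tau e_1$ if $4$ divides $z_1$, and $\phi(z)=z$ otherwise. The determinant $[\,\cdot\,]$ of $d+1$ points of $G_n$ is an integer, and $\phi$ changes it by at most $C\tau n^{d-1}$. So $\phi$ is orientation preserving for $\tau=n^{1-d}/(2C)$.

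Consider a block $\{z+je_1:0\le j\le3\}\subset G_n$ with $z_1$ divisible by $4$. Its image under $\mu\circ\phi$ is collinear and has the cross-ratio of $(\tau,1,2,3)$. If the four errors are at most $t\le1/10$, then, looking at first coordinates, this cross-ratio is within $O(t)$ of that of $(0,1,2,3)$. Hence $t\ge c\tau$. The blocks are disjoint, and there are at least $|G_n|/5$ of them when $n$ is large.
\end{proof}

Theorem~\ref{thm:grid} also gives the affine statement of Ne\v set\v ril and Valtr in every dimension.

\begin{cor}
Let $m\ge1$ and $n\ge Cm$, and let $\phi:G_n\to\R^d$ be orientation preserving. There is an affine map $\psi$ such that $\|\psi(\phi(z))-z\|\le Cm^2/n$ for all $z\in G_m$.
\end{cor}

\begin{proof}
Take $\mu$ from Theorem~\ref{thm:grid} and put $\tilde z=\mu(\phi(z))$. The denominator of $\mu^{-1}$ is an affine function that is positive at every $\tilde z$, and so on $B(0,n/2)$. It is therefore a multiple of $1+p\cdot y$ with $\|p\|\le2/n$. Thus $\psi(\mu^{-1}(y))=y/(1+p\cdot y)$ for some affine $\psi$. For $z\in G_m$, we get $\psi(\phi(z))=\tilde z/(1+p\cdot\tilde z)=z+O(m^2/n)$.
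\end{proof}

The order $m^2/n$ is optimal. Indeed, affine maps preserve ratios along lines, while the map $z\mapsto z/(1+z_1/(2n))$ changes the ratio of the points $-me_1,0,me_1$ by an amount of order $m/n$.

\section{More proofs}\label{sec:proofs}

In this section $\nu$ is a unit vector, $\pi$ is the orthogonal projection onto $\nu^\perp$, and $d\nu$ is the uniform probability measure on the sphere. The variable $\nu\cdot e_1$ has a continuous positive density on $(-1,1)$. In particular,
\begin{equation}\label{band}
\int\mathbf 1\{|\nu\cdot w|\le t\}\,d\nu\le Ct/\|w\|,\qquad\forall w\ne0,\ t>0 .
\end{equation}

\subsection{Auxiliary results}

We say that $y_1,\dots,y_d$ are \emph{$\kappa$-spread} for $\nu$ if $\pi y_1,\dots,\pi y_d$ span a simplex of $(d-1)$-dimensional volume at least $\kappa$. The next lemma will let us trap a point between hyperplanes spanned by points that are already under control.

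\begin{lem}\label{lem:trap}
For every $\kappa>0$ there is $C_0\ge2$, depending only on $(d,\kappa)$, with the following properties. Let $y_1,\dots,y_d\in Q$ be $\kappa$-spread for $\nu$, and suppose that $|\nu\cdot y_j-s|\le\delta$ for all $j$, where $\delta>0$.
\begin{enumerate}
\item[(i)] The affine function $x\mapsto[y_1,\dots,y_d,x]$ is strictly positive on one of the sets $Q\cap\{\nu\cdot x\ge s+C_0\delta\}$ and $Q\cap\{\nu\cdot x\le s-C_0\delta\}$, and strictly negative on the other.
\item[(ii)] Let $\phi$ be orientation preserving on a set $P\subset Q$ containing the $y_j$ and a point $z$, and suppose that $s=\nu\cdot z+L\delta$ with $L\ge C_0$. Let $\det M>0$, and suppose that each $M\widehat{\phi(y_j)}$ is a positive multiple of $(\tilde y_j,1)$, where $\|\tilde y_j-y_j\|\le\gamma\le1/C_0$. Then $Z=(Z',Z_0):=M\widehat{\phi(z)}$ satisfies
\[
\nu\cdot(Z'-Z_0z)\le L\delta Z_0+C_0(\delta+\gamma)\|Z\| .
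\]
\end{enumerate}
\end{lem}

\begin{proof}
Constants in this proof may depend on $\kappa$. Write $X=(X',X_0)\in\R^{d+1}$. There is a unique linear form $e(X)$, depending only on $(\pi X',X_0)$, with $e(\hat y_j)=\nu\cdot y_j-s$ for all $j$. By Cramer's rule, $|e(X)|\le C\delta\|X\|$. Two linear forms with the same kernel are proportional, so
\begin{equation}\label{form}
\det(\hat y_1,\dots,\hat y_d,X)=\Delta\,\big(\nu\cdot X'-sX_0-e(X)\big),\qquad \Delta=\det\big(\hat y_1,\dots,\hat y_d,(\nu,0)\big).
\end{equation}
Here $|\Delta|\ge(d-1)!\,\kappa$, and (i) follows.

For (ii), take $C_0$ so large that the $\tilde y_j$ are $(\kappa/2)$-spread and that their determinant $\tilde\Delta$ has the sign of $\Delta$. Then \eqref{form} holds for them, with a form $\tilde e$ such that $|\tilde e(X)|\le C(\delta+\gamma)\|X\|$. For the $y_j$ and $X=\hat z$, the factor multiplying $\Delta$ in \eqref{form} is negative. By \eqref{op}, so is the corresponding factor for the $\tilde y_j$ and $X=Z$. That is, $\nu\cdot Z'-sZ_0<\tilde e(Z)$, which gives the claim.
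\end{proof}

\begin{lem}\label{lem:directions}
For every $r\in(0,1]$ there is $c_0>0$, depending only on $(d,r)$, such that for all $z\in Q$ and $W\in\R^d$, the set $\{\nu:|\nu\cdot z|\le r/2,\ |\nu\cdot W|\ge c_0\|W\|\}$ has measure at least $c_0$.
\end{lem}

\begin{proof}
Since $\|z\|\le\sqrt d$, the first condition holds on a set of measure bounded below in terms of $(d,r)$. By \eqref{band}, the second one fails on a set of measure at most $Cc_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}\label{sec:proof-dense}

We may assume that $\eps$ is small in terms of $d$, since otherwise a homothety will do.

\step{Barycentric coordinates}
Fix a regular simplex inscribed in $B(0,1)$, and choose $a_0,\dots,a_d\in P$ within $\eps$ of its vertices. Let $\beta_i(x)$ be the barycentric coordinates of $x$ with respect to the $a_i$. For $x\in P$, let $\beta_i'(x)$ be those of $\phi(x)$ with respect to the $\phi(a_i)$. Take $I\subset\{0,\dots,d\}$ and points $x_j\in P$ for $j\in I$, and apply \eqref{op} with $x_j=a_j$ for $j\notin I$. This shows that
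\begin{equation}\label{minors}
\text{if }\det\big(\beta_i(x_j)\big)_{i,j\in I}\ne0,\text{ then }\det\big(\beta'_i(x_j)\big)_{i,j\in I}\text{ has the same sign.}
\end{equation}

Let $T$ be the open simplex with vertices $a_0,\dots,a_d$, and define $\xi_i=\log(\beta_i/\beta_0)$ on $T$. By \eqref{minors} with $|I|=1$, we may also define $\xi_i'=\log(\beta_i'/\beta_0')$ on $P\cap T$. The map $\xi=(\xi_1,\dots,\xi_d)$ is a diffeomorphism from $T$ onto $\R^d$. On the preimage of $[-11,11]^d$ it is bi-Lipschitz, with constants depending only on $d$. Hence $\Lambda=\xi(P\cap T)$ is $O(\eps)$-dense in $[-10,10]^d$. By \eqref{minors} with $|I|=2$, the map $\xi(x)\mapsto\xi'(x)$ satisfies \eqref{web}. Lemma~\ref{lem:pexider} gives $\alpha>0$ and $b\in\R^d$ such that
\begin{equation}\label{power}
\xi'(x)=\alpha\xi(x)+b+O(\alpha\eps),\qquad\forall x\in P\cap T\text{ with }\xi(x)\in[-1,1]^d .
\end{equation}

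\step{The exponent}
We show that $\alpha=1+O(\eps)$. To $x\in P\cap T$ we attach the two planar points
\[
\Pi(x)=\big(e^{\xi_1(x)},e^{\xi_2(x)}\big),\qquad \Pi'(x)=\big(e^{\xi'_1(x)-b_1},e^{\xi'_2(x)-b_2}\big).
\]
By \eqref{minors} with $I=\{0,1,2\}$, the passage from $\Pi$ to $\Pi'$ preserves the orientation of nondegenerate triangles. It also preserves strict inequalities in each coordinate.

Choose $x,y,z_+,z_-\in P$ for which \eqref{power} applies and such that
\[
\Pi(x)=(\tfrac32,\tfrac12)+O(\eps),\qquad\Pi(y)=(\tfrac12,\tfrac32)+O(\eps),\qquad\Pi(z_\pm)=(1\pm K\eps)(1,1)+O(\eps).
\]
If $K=K(d)$ is large, then $\Pi(z_+)$ is above the line through $\Pi(x)$ and $\Pi(y)$, and $\Pi(z_-)$ is below it. The same is then true with $\Pi'$ in place of $\Pi$. The line through $\Pi'(x)$ and $\Pi'(y)$ has negative slope. So some coordinate of $\Pi'(z_+)$ is larger than the same coordinate of the midpoint of $\Pi'(x)$ and $\Pi'(y)$, and some coordinate of $\Pi'(z_-)$ is smaller.

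By \eqref{power}, the coordinates of $\Pi'(z_\pm)$ are $e^{O(\alpha\eps)}$. Those of the midpoint are $S(\alpha)^\alpha e^{O(\alpha\eps)}$, where
\[
S(\alpha)=\Big(\tfrac12(3/2)^\alpha+\tfrac12(1/2)^\alpha\Big)^{1/\alpha}.
\]
Taking roots, $S(\alpha)=1+O(\eps)$. The power mean $S$ is increasing on $(0,\infty)$, with $S(1)=1$ and $S'(1)>0$. Hence $\alpha=1+O(\eps)$.

\step{A central ball}
Put $b_0=0$, and define $M$ by $M\widehat{\phi(a_i)}=e^{-b_i}\hat a_i$. Then $\det M>0$. The set $\{\xi\in[-1,1]^d\}$ contains a ball $B(0,r)$ with $r=r(d)\in(0,1]$. For $x\in P\cap B(0,r)$, \eqref{power} now gives
\[
M\widehat{\phi(x)}=\beta_0'(x)\sum_{i=0}^de^{\xi_i(x)+O(\eps)}\,\hat a_i ,
\]
which is a positive multiple of $(x+O(\eps),1)$.

\step{Conclusion}
Take any $z\in P$. Write $Z=(Z',Z_0)=M\widehat{\phi(z)}$ and $W=Z'-Z_0z$. By Lemma~\ref{lem:directions}, there is $\nu$ with $|\nu\cdot z|\le r/2$ and $|\nu\cdot W|\ge c_0\|W\|$. Let $L$ be a large constant, to be fixed below, and assume that $L\eps\le r/4$.

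In each of the two hyperplanes $\nu\cdot(x-z)=\pm L\eps$, take a regular simplex of circumradius $r/4$ centered on the line $\R\nu$. Choose points of $P$ within $\eps$ of its vertices. They lie in $B(0,r)$ and are $\kappa$-spread for some $\kappa=\kappa(d)$. Lemma~\ref{lem:trap}(ii), applied to $\nu$ and to $-\nu$, gives
\begin{equation}\label{trapped}
c_0\|W\|\le L\eps Z_0+C_1\eps\|Z\|,
\end{equation}
where $C_1$ depends on $d$ but not on $L$.

Fix $L>\max\{C_0,\,2(1+\sqrt d)C_1\}$. For small $\eps$, \eqref{trapped} gives $\|W\|\le\|Z\|/2$. Since $\|Z\|\le\|W\|+(1+\sqrt d)|Z_0|$, we get $0<\|Z\|\le2(1+\sqrt d)|Z_0|$. If $Z_0$ were negative, the right-hand side of \eqref{trapped} would be negative as well. So $Z_0>0$. Thus the transformation $\mu$ defined by $M$ is admissible on $\phi(P)$, and $\mu(\phi(z))-z=W/Z_0=O(\eps)$. \qed

\subsection{More auxiliary results}

We identify $(\nu,s)$ with the hyperplane $H=\{x:\nu\cdot x=s\}$, and measure sets of hyperplanes by $d\nu\,ds$. Integrals over $H$ are with respect to its Lebesgue measure. For a signed measure $\omega$ on $Q$ and a bounded Borel function $g$ on $Q$, define
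\[
R_\delta\omega(\nu,s)=\frac1{2\delta}\,\omega\{x:|\nu\cdot x-s|\le\delta\},\qquad Rg(\nu,s)=\int_{H\cap Q}g .
\]
By polar coordinates and rotation invariance, every Borel function $f\ge0$ satisfies
\begin{equation}\label{flags}
\int\!\!\int_{\nu^\perp}f(\nu,w)\,dw\,d\nu=c\int_{\R^d}\Big(\int_{\nu\perp w}f(\nu,w)\,d\nu\Big)\frac{dw}{\|w\|},
\end{equation}
where the inner integral on the right is the average over the unit sphere of $w^\perp$.

The first lemma is the source of the scale $1/N$. It says that most slabs of width much larger than $1/N$ contain a representative sample of a net. The proof is the energy computation of \citet{Kaufman}.

\begin{lem}\label{lem:slices}
Let $P_k$ be nets of size $N_k$ and cell side $h_k$. Let $\delta_k\to0$ with $N_k\delta_k\to\infty$. Let $\omega_k$ be the measure that puts mass $h_k^dg_k(x)$ at each $x\in P_k$, where the $g_k$ are uniformly bounded. If $\omega_k\to g\,dx$ weakly, with $g$ bounded and Borel, then $R_{\delta_k}\omega_k\to Rg$ in $L^2(d\nu\,ds)$.
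\end{lem}

\begin{proof}
We may assume that $|g_k|\le1$ and $|g|\le1$. The function $R_\delta(g\,dx)$ is a moving average in $s$ of $Rg\in L^2$, so it converges to $Rg$ as $\delta\to0$. It remains to consider $\bar\omega_k=\omega_k-g\,dx$. By Fubini's theorem,
\[
\|R_\delta\bar\omega_k\|_{L^2}^2=\iint K_\delta(x-y)\,d\bar\omega_k(x)\,d\bar\omega_k(y),\qquad K_\delta(w)=\int\frac{(2\delta-|\nu\cdot w|)_+}{4\delta^2}\,d\nu .
\]
By \eqref{band}, $K_\delta(w)\le C/\max(\delta,\|w\|)$. Moreover, $K_\delta(w)\to c/\|w\|$ as $\delta\to0$, locally uniformly on $\{w\ne0\}$.

Fix $\rho>0$. Split the kernel using a continuous cutoff that equals $1$ on $B(0,\rho)$ and $0$ outside $B(0,2\rho)$. The outer part converges uniformly on $2Q$ to a continuous function. Its contribution tends to $0$, because $\bar\omega_k\otimes\bar\omega_k\to0$ weakly with bounded total variation. The contribution of the inner part is at most
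\[
C\sup_x\int_{B(x,2\rho)}K_{\delta_k}(x-y)\,d|\bar\omega_k|(y).
\]
In this integral, the $O(1)$ atoms within $2h_k\sqrt d$ of $x$ contribute $O(h_k^d/\delta_k)=o(1)$. For any other atom $y$, we have $\|x-y\|^{-1}\le2\|x-y'\|^{-1}$ for all $y'$ in the cell of $y$. These atoms and the absolutely continuous part therefore contribute $O((\rho+h_k)^{d-1})$. Let $k\to\infty$ and then $\rho\to0$.
\end{proof}

The second lemma is a linearized form of the fundamental theorem of projective geometry.

\begin{lem}\label{lem:linear}
Let $v:Q\to\R^d$ be Borel. Suppose that for almost every $H=(\nu,s)$, the function $\nu\cdot v$ agrees with an affine function almost everywhere on $H\cap Q$. Then $v$ agrees with a projective field almost everywhere.
\end{lem}

\begin{proof}
Let $\Delta_wv(x)=v(x+w)+v(x-w)-2v(x)$, defined when $x\pm w\in Q$. For almost every $H$, we have $\nu\cdot\Delta_wv(x)=0$ for almost every $(x,w)\in H\times\nu^\perp$ where it is defined. By Fubini's theorem and \eqref{flags},
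\begin{equation}\label{parallel}
\Delta_wv(x)\text{ is parallel to }w,\quad\text{for almost every }(x,w)\text{ with }x\pm w\in Q .
\end{equation}

We first check that $v$ is essentially bounded away from $\partial Q$. Given $\rho>0$, choose $K$ such that $\vol\{\|v\|>K\}\le\frac14\vol B(0,\rho)$. For almost every $x$ with $B(x,\rho)\subset Q$, at least half of the vectors $w\in B(0,\rho)$ satisfy both \eqref{parallel} and $\|v(x\pm w)\|\le K$. For each of them, the component of $v(x)$ orthogonal to $w$ has norm at most $K$. If $v(x)\ne0$, one of them makes an angle at least $c$ with the line $\R v(x)$. So $\|v(x)\|\le CK$.

We may therefore mollify $v$ on a smaller cube, which preserves \eqref{parallel} for small $w$. The projective fields form a finite-dimensional space, so it suffices to treat smooth $v$. Letting $w\to0$, we see that the quadratic forms $q_i(w)=D^2v_i(x)[w,w]$ satisfy $w_iq_j=w_jq_i$. Hence $q_i(w)=2w_i\,p(x)\cdot w$ for some smooth vector $p(x)$. In terms of the Kronecker symbol,
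\[
\partial_j\partial_kv_i=\delta_{ij}p_k+\delta_{ik}p_j .
\]
Take $i\ne l$. Computing $\partial_l\partial_i^2v_i$ in two ways gives $2\partial_lp_i=\partial_ip_l$. Exchanging $i$ and $l$ shows that both sides vanish. Computing $\partial_l^2\partial_iv_i$ in two ways gives $\partial_lp_l=0$. So $p$ is constant, and $v(x)-(p\cdot x)x$ is affine.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:blowup}}\label{sec:proof-blowup}

Put $v_k=u_k/t_k$. Choose $\delta_k$ and $\rho_k$ such that $1/N_k\ll\delta_k\ll\rho_k\ll t_k$, where $\ll$ means that the ratio tends to $0$. For $H=(\nu,s)$, let
\[
P_k(H)=\{x\in P_k:|\nu\cdot x-s|\le\delta_k\}.
\]
We pass to subsequences several times without changing notation.

\step{The limit measure}
The $v_k$ may oscillate and may be unbounded, so we use a Young measure. Identify $\R^d$ with the interior of the closed unit ball $\mathcal K$ by the map $w\mapsto w/(1+\|w\|)$, and call the boundary points of $\mathcal K$ infinite. Let $\sigma_k$ be the measure on $Q\times\mathcal K$ that puts mass $h_k^d$ at $(x,v_k(x))$ for each $x\in P_k$. We may assume that $\sigma_k\to\sigma$ weakly.

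The first marginal of $\sigma$ is Lebesgue measure on $Q$. Hence $\sigma(dx,dw)=dx\,\lambda_x(dw)$ for a Borel family of probability measures $\lambda_x$ on $\mathcal K$. Let $\theta(x)=\lambda_x(\R^d)$. Since $\|v_k\|\le1$ on half of $P_k$, we have $\int_Q\theta>0$.

Let $\sigma^H$ be defined like $\sigma$, with $dx$ replaced by Lebesgue measure on $H\cap Q$. Let $\sigma_k^H$ be the restriction of $\sigma_k/(2\delta_k)$ to $P_k(H)\times\mathcal K$. Apply Lemma~\ref{lem:slices} with $g_k(x)=f(x,v_k(x))$, for $f$ in a countable dense subset of $C(Q\times\mathcal K)$ that contains $1$. Along a diagonal subsequence, $\sigma_k^H\to\sigma^H$ weakly for almost every $H$. Consequently, almost every $H$ has the following property:
\begin{equation}\label{A}
\text{each point of }\operatorname{supp}\sigma^H\text{ is a limit of points }(x^k,v_k(x^k))\text{ with }x^k\in P_k(H).
\end{equation}

\step{Separation}
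Call $(\nu,s)$ \emph{$k$-separating} if the two sets
\[
\phi_k\big(P_k\cap\{\nu\cdot x\le s-\rho_k\}\big)\quad\text{and}\quad\phi_k\big(P_k\cap\{\nu\cdot x\ge s+\rho_k\}\big)
\]
have disjoint convex hulls. A hyperplane that misses $Q$ is $k$-separating, because one of the two sets is empty.

Suppose that $H$ meets the interior of $Q$ and satisfies \eqref{A}. The projection of $\operatorname{supp}\sigma^H$ to $Q$ is $H\cap Q$. So there is $\kappa>0$ such that, for all large $k$, the set $P_k(H)$ contains $d$ points that are $\kappa$-spread for $\nu$. By Lemma~\ref{lem:trap}(i), \eqref{op} and $\delta_k\ll\rho_k$, the hyperplane $H$ is $k$-separating for all large $k$. By dominated convergence, the measure of the set of hyperplanes that are not $k$-separating tends to $0$.

\step{Most slabs have thin images}
This is a second packing argument. Let $C_k(H)$ be the convex hull of $\phi_k(P_k(H))$. Let $E_k$ be the set of $(\nu,s)$ such that $(\nu,s+2\rho_k)$ is $k$-separating. The measure of its complement tends to $0$.

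For large $k$, if $(\nu,s)\in E_k$ and $s'\ge s+4\rho_k$, then $C_k(\nu,s)$ and $C_k(\nu,s')$ are disjoint. Thus, for fixed $\nu$ and $y\in\R^d$, the set $\{s:(\nu,s)\in E_k,\ y\in C_k(\nu,s)\}$ has diameter at most $4\rho_k$. All the hulls lie in $2Q$, so
\[
\int_{E_k}\vol C_k(\nu,s)\,d\nu\,ds\le4\rho_k\vol(2Q)=o(t_k).
\]
Hence $\vol C_k(H)/t_k\to0$ in measure. Along a subsequence, almost every $H$ satisfies
\begin{equation}\label{B}
\vol C_k(H)=o(t_k).
\end{equation}

\step{Linearization}
Fix $H=(\nu,s)$ satisfying \eqref{A} and \eqref{B}, and suppose that $R\theta(H)>0$. Then $\operatorname{supp}\sigma^H$ contains points $(x_j,w_j)$, $1\le j\le d$, with the $w_j$ finite and the $x_j$ affinely independent. Let $A_H$ be the affine function on $H$ with $A_H(x_j)=\nu\cdot w_j$.

Let $(x_0,w_0)$ be any point of $\operatorname{supp}\sigma^H$. For $0\le j\le d$, approximate $(x_j,w_j)$ as in \eqref{A} by points $x_j^k\in P_k(H)$, and put
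\[
y_j^k=\pi\phi_k(x_j^k),\qquad a_j^k=\big(\nu\cdot\phi_k(x_j^k)-s\big)/t_k .
\]
Since $\max\|u_k\|\to0$ and $\delta_k\ll t_k$, we have $y_j^k\to\pi x_j$ and $a_j^k=\nu\cdot v_k(x_j^k)+o(1)$. In orthonormal coordinates on $\nu^\perp$, the determinant with rows $(1,y_j^k,a_j^k)$, $0\le j\le d$, has absolute value
\[
\big|[\phi_k(x_0^k),\dots,\phi_k(x_d^k)]\big|\big/t_k\le d!\,\vol C_k(H)/t_k\to0 .
\]
The cofactor of $a_0^k$ has a nonzero limit. Expanding along the last column, we find that $a_0^k\to A_H(x_0)$. Therefore
\begin{equation}\label{lin}
\nu\cdot w_0=A_H(x_0)\ \text{ if $w_0$ is finite},\qquad\nu\cdot w_0=0\ \text{ if $w_0$ is infinite}.
\end{equation}

\step{Conclusion}
By \eqref{lin} and Fubini's theorem, the following holds for almost every pair $(x,\nu)$ with $R\theta(\nu,\nu\cdot x)>0$. The infinite part of $\lambda_x$ is carried by $\nu^\perp$, and its finite part is carried by a single hyperplane orthogonal to $\nu$. By \eqref{flags}, every $x\in Q$ satisfies
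\[
\int R\theta(\nu,\nu\cdot x)\,d\nu=c\int_Q\frac{\theta(y)}{\|y-x\|}\,dy>0 .
\]
So for almost every $x$, the property above holds for a set of $\nu$ of positive measure, and in particular for $d$ linearly independent ones. It follows that $\lambda_x$ is a point mass at a finite point $v(x)$.

In particular, $\theta=1$ almost everywhere, and \eqref{lin} holds for almost every $H$ that meets $Q$. By Lemma~\ref{lem:linear}, we may take $v$ to be a projective field. For $\tau>0$, the set of $(x,w)$ such that $w$ is infinite or $\|w-v(x)\|\ge\tau$ is closed and $\sigma$-null. Its $\sigma_k$-measure therefore tends to $0$, which is the assertion. \qed

\subsection{Proof of Theorem~\ref{thm:grid}}\label{sec:proof-grid}

We may assume that $n$ is large. Let $N=(2n+1)^d$ and $h=2/(2n+1)$, and rescale the grid to the net $P=hG_n=h\Z^d\cap Q$. We must find $\mu$ with error $O(1/N)$ at every point of $P$.

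We use Khinchin's flatness theorem \citep[Ch.~VII]{Barvinok}. It states that if a convex body $\mathcal C\subset\R^d$ contains no point of $\Z^d$, then $\max_{x,y\in\mathcal C}\ell\cdot(x-y)\le C$ for some nonzero $\ell\in\Z^d$.

\step{Constants}
Choose $\rho\in(0,1/4)$ and $\kappa>0$, depending only on $d$, with the following property. Any $d$ points whose projections are within $\rho$ of the $d$ vertices of a regular simplex of circumradius $1/4$ in $\nu^\perp$ are $\kappa$-spread. Let $L=C_0(d,\kappa)$ be given by Lemma~\ref{lem:trap}, and let $c_0$ be given by Lemma~\ref{lem:directions} with $r=1$. Put $\delta=K/N$. We will choose first $K$ large and then $\eta$ small, both in terms of $d$ alone.

By Theorem~\ref{thm:net}, after composing with an admissible transformation, we may assume that $\|\phi(x)-x\|\le1$ on $P$, and that $\|\phi(x)-x\|\le\gamma:=C_\eta/N$ outside a set $\mathcal B\subset P$ of at most $\eta N$ points. Fix any $z\in P$, and let $W=\phi(z)-z$.

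\step{Directions in which the lattice has gaps}
Suppose that some translate of the cylinder $\{y:|\nu\cdot y|\le\delta,\ \|\pi y\|\le\rho\}$ misses $h\Z^d$. By the flatness theorem, there is a nonzero $\ell\in\Z^d$ such that
\[
\delta|\nu\cdot\ell|+\rho\|\pi\ell\|\le Ch .
\]
As $\delta\le\rho$ for large $n$, this implies $\|\ell\|\le Ch/\delta$ and $\|\pi\ell\|\le Ch$. For a given $\ell$, the last condition holds on a set of $\nu$ of measure at most $C(h/\|\ell\|)^{d-1}$. The directions in question thus have total measure at most
\[
C\sum_{0<\|\ell\|\le Ch/\delta}\Big(\frac h{\|\ell\|}\Big)^{d-1}\le\frac{Ch^d}\delta\le\frac CK .
\]
Fix $K$ so that this is at most $c_0/3$.

\step{Directions that meet exceptional points}
Consider next the $\nu$ for which the slab $\{y:|\nu\cdot(y-z)|\le(L+1)\delta\}$ contains a point of $\mathcal B\setminus\{z\}$. The $j$th nearest point to $z$ in $P\setminus\{z\}$ is at distance at least $c(j/N)^{1/d}$. By \eqref{band}, these directions have measure at most
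\[
C(L+1)\delta\sum_{1\le j\le\eta N}(N/j)^{1/d}\le C(L+1)K\eta^{1-1/d}.
\]
Fix $\eta$ so that this is at most $c_0/3$.

\step{Conclusion}
By Lemma~\ref{lem:directions}, there is a $\nu$ of neither kind with $|\nu\cdot z|\le1/2$ and $|\nu\cdot W|\ge c_0\|W\|$. In the hyperplane $\nu\cdot(x-z)=L\delta$, take a regular simplex of circumradius $1/4$ centered on $\R\nu$. The translate of the cylinder centered at its $j$th vertex contains a point $y_j\in h\Z^d$.

For large $n$ the $y_j$ lie in $B(0,1)$, and hence in $P$. They are $\kappa$-spread and satisfy $|\nu\cdot(y_j-z)-L\delta|\le\delta$. As $L\ge2$, they differ from $z$, so they are not in $\mathcal B$. We may therefore apply Lemma~\ref{lem:trap}(ii) with $M$ the identity. Doing the same for $-\nu$, we obtain
\[
c_0\|W\|\le L\delta+C_0(\delta+\gamma)\|\widehat{\phi(z)}\|=O(1/N).
\]
This holds for every $z\in P$. In the original scale the error is $O(1/(Nh))=O(n^{1-d})$. \qed

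\section{Discussion}\label{sec:disc}

We have found the exact order, $n^{1-d}$, to which orientations determine the grid in $\R^d$, and shown that the corresponding rate $1/N$ holds for most points of any net. Two questions are not answered here:
\begin{itemize}
\item What is the worst-case error at the exceptional points of an arbitrary net? Our results place it between the orders $N^{-1}$ and $N^{-1/d}$.
\item How does $C_\eta$ depend on $\eta$ and $d$? The constant in Theorem~\ref{thm:dense} is effective. Those in Theorems~\ref{thm:net} and~\ref{thm:grid} come from a compactness argument, and we have no explicit bound for them.
\end{itemize}

\end{document}
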